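\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Msi}{\mathcal M_{\mathrm{si}}}
\newcommand{\weak}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Polaron measure in strong coupling]{The Polaron measure in strong coupling and the Pekar process: a short proof by re-rooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

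\begin{abstract}
Mukherjee and Varadhan proved that the infinite volume path measure of the Fr\"ohlich Polaron converges, in strong coupling, to the law of the increments of the stationary Pekar process. Their argument rests on a compactification of translation orbits of measures on path space, on process level large deviations, and on the Donsker--Varadhan formula for the free energy. We give a short proof that uses none of these. We view the occupation measure of the path from a point sampled from that same measure, and take an ordinary vague limit. The symmetry between two such samples and an entropy bound then identify the limit. The convergence is obtained in total variation on bounded time intervals, and the Donsker--Varadhan formula follows along the way. The same proof treats continuous Kac interactions vanishing at infinity whose Pekar problem has a positive value and a unique maximizer up to translations.
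\end{abstract}

\maketitle

\section{Introduction and summary}

Let $\Omega_0$ be the space of continuous paths $\omega:\R\to\R^d$ with $\omega(0)=0$, and let $\P$ be two-sided Wiener measure on it. A law on $\Omega_0$ is the same thing as a law of increments. Throughout, $V$ is either the Coulomb potential $1/|x|$ in $d=3$, or an even continuous function on $\R^d$ vanishing at infinity. For a Kac parameter $\eps\in(0,1]$ and a bounded interval $J$, put
\begin{equation}\label{A}
A_J=\iint_{s,t\in J,\ s<t}\eps\e^{-\eps(t-s)}\,V(\omega(t)-\omega(s))\,\d s\,\d t,\qquad Z_J=\E^\P[\e^{A_J}].
\end{equation}
We study the path measures
\begin{equation}\label{PT}
\d\widehat\P_{\eps,T}=Z_{[-T,T]}^{-1}\,\exp\{A_{[-T,T]}\}\,\d\P
\end{equation}
when first $T\to\infty$ and then $\eps\to0$. The answer is expressed through the Pekar variational problem
\begin{equation}\label{g0}
g_0=\sup_{\rho:\,I(\rho)<\infty}\{\cV(\rho)-I(\rho)\},\qquad \cV(\rho)=\iint V(x-y)\,\rho(\d x)\rho(\d y).
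\end{equation}
Here $\rho$ is a probability measure on $\R^d$. We set $I(\rho)=\frac12\|\nabla\phi\|_2^2$ if $\rho=\phi^2\d x$ with $0\le\phi\in H^1(\R^d)$, and $I(\rho)=\infty$ otherwise.

\subsection{The Fr\"ohlich Polaron and its infinite volume measure}

For the Coulomb potential, \eqref{PT} is Feynman's description of an electron in a polar crystal, rescaled so that the coupling constant is $\eps^{-1/2}$. Pekar predicted that the free energy tends to $g_0$ in strong coupling. Donsker and Varadhan \cite{DV83} proved this by large deviations, and Lieb and Thomas \cite{LT97} later gave an operator proof.

Two known results are needed even to state the corresponding theorem for path measures. They are the only results about the Polaron that we use.

\begin{itemize}
\item[(A)] \emph{The maximizer} (Lieb \cite{L77}). For the Coulomb potential, $g_0$ is finite, and the maximizers in \eqref{g0} are exactly the translates of one measure $\psi^2\d x$, with $\psi$ smooth and strictly positive.
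\item[(B)] \emph{The thermodynamic limit.} For fixed $\eps$, the measures $\widehat\P_{\eps,T}$ converge weakly as $T\to\infty$ to a law $\widehat\P_\eps$ with stationary increments. See \cite{MV18} and \cite{BP22} for the Coulomb potential, the latter covering every coupling, and \cite{M22,BP22} for bounded $V$.
\end{itemize}

\subsection{The Pekar process and the mean-field approximation}

The \emph{Pekar process} $\Q_\psi$ is the stationary diffusion with generator $\frac12\Delta+\frac{\nabla\psi}{\psi}\cdot\nabla$ and marginal $\psi^2\d x$. We write $\widehat\Q_\psi$ for the law of its increments, which is unchanged when $\psi$ is translated. Spohn \cite{S87} proposed this process as the strong coupling description of the Polaron. For the mean-field model, in which the time kernel is constant, it was derived in \cite{MV14,KM17,BKM17}.

For the Polaron itself, the convergence $\widehat\P_\eps\weak\widehat\Q_\psi$ is the main theorem of Mukherjee and Varadhan \cite{MV20}; an earlier version of that work is \cite{MV18b}. The result has since been developed further and applied to the effective mass in \cite{BMSV}. We know of no proof by a different route, and our purpose is to give a simpler one.

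\subsection{Main results: Convergence to the increments of the Pekar process}

Say that laws on $\Omega_0$ converge \emph{locally in total variation} if, for every bounded interval, the laws of the increments in that interval converge in total variation. This implies weak convergence, so the following statement contains \cite[Theorem 1.1]{MV20}.

\begin{theorem}[Fr\"ohlich Polaron]\label{thm1}
Let $d=3$ and $V(x)=1/|x|$. Then $\widehat\P_\eps=\lim_{T\to\infty}\widehat\P_{\eps,T}$ converges to $\widehat\Q_\psi$ locally in total variation as $\eps\to0$. Moreover,
\[
\lim_{\eps\to0}\lim_{T\to\infty}\frac1{2T}\log Z_{[-T,T]}=g_0 .
\]
\end{theorem}

\begin{theorem}[General Kac interactions]\label{thm2}
Let $V:\R^d\to\R$ be even, continuous and vanishing at infinity. Suppose that $g_0>0$ and that the maximizers in \eqref{g0} are exactly the translates of $\psi^2\d x$, with $\psi$ smooth and strictly positive. Then both conclusions of Theorem \ref{thm1} hold.
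\end{theorem}

For the Coulomb potential $g_0>0$ is automatic: dilating $\rho$ by a factor $r$ gives the value $r^{-1}\cV(\rho)-r^{-2}I(\rho)$, which is positive for large $r$. We prove the two theorems together.

\begin{remark}\label{rem1}
Spreading out $\rho$ shows that $g_0\ge0$ for every $V$, so the hypothesis $g_0>0$ removes only a borderline case. It is not listed in \cite[Theorem 1.2]{MV20}, but the argument there also needs it, to exclude the empty collection of orbits when the limit is identified. If $g_0=0$, we prove only that each limit point of $\widehat\P_\eps$ is a mixture of $\widehat\Q_\psi$ and $\P$; see Remark \ref{rem2}.
\end{remark}

\subsection{Outline of the proof}

The energy per unit time is the mean of $\cV(\nu)$, where $\nu$ is the occupation measure of the path over a time of order $1/\eps$. As $\eps\to0$, this measure may split into distant pieces or spread out completely. In \cite{MV20} all the pieces are recorded at once, together with their path laws, in a new metric space built for the purpose.

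We record only one piece. Move the origin to a point sampled from $\nu$, and let $\mu$ be a limit in law of the shifted measure, in the vague topology. The energy passes to this limit because $V$ vanishes at infinity. Splitting and spreading show up only as a mass $m=\mu(\R^d)$ smaller than one. Exchanging the sampled point with a second sample shows that, relative to the median of $\mu$, the path has at all times the law $\rho$ obtained by centering and normalizing $\mu$. The energy is then the mean of $m\cV(\rho)$, while the entropy is at least the mean of $I(\rho)$. Since
\[
m\cV(\rho)-I(\rho)\le m\,g_0,
\]
the value $g_0$ can be reached only if $m=1$ and $\rho$ is a maximizer. Equality in the entropy bound then gives the Pekar process.

Several ingredients are borrowed. From \cite{DV83,MV20} we keep the comparison of energy with entropy, the exponentially weighted occupation measure, and the observation that losing mass is costly. Lemmas \ref{lem-cut} and \ref{lem-Dirichlet} are versions of classical estimates that also appear in \cite{MV20}, and Proposition \ref{prop-Gibbs} is an instance of the Gibbs variational principle \cite[Chapter 15]{G11}. All three are proved in full here. The exchange identity \eqref{mtp} is Mecke's formula \cite{Me67}, also called the mass transport principle; see \cite{LT09}. That it survives limits taken from a random root is an idea of Benjamini and Schramm \cite{BS01}; see \cite{K23} for the continuum. Medians are a familiar way of fixing a translation, and were used for the Polaron in \cite{BS23}. What is new here, to our knowledge, is the use of re-rooting in this problem. The two short lemmas of Section \ref{sec-root} replace the compactification and the cocycle theory of \cite{MV20}, and they also make \cite{DV83} unnecessary.

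\medskip
\noindent\emph{Organization of the article:} Section \ref{sec-root} constructs the re-rooted limit. Section \ref{sec-entropy} contains the entropy estimates and identifies all limits of approximate maximizers. Section \ref{sec-proof} applies this to $\widehat\P_\eps$.

\section{The occupation measure seen from a typical point}\label{sec-root}

\subsection{Notation}

The space $\Omega_0$ carries the topology of locally uniform convergence. Let $\cF_J$ be the $\sigma$-field of increments within an interval $J$, and let $\cF_a=\cF_{(-\infty,a]}$. Put $\theta_t\omega=\omega(t+\cdot)-\omega(t)$, and let $\Msi$ be the set of laws on $\Omega_0$ invariant under all $\theta_t$. For $\Q\in\Msi$ and a Borel function $f$ bounded from below, define
\[
U_\eps(\Q,f)=\int_0^\infty\eps\e^{-\eps t}\,\E^\Q[f(\omega(t))]\,\d t,\qquad U_\eps(\Q)=U_\eps(\Q,V).
\]

Let $\cM$ be the space of measures on $\R^d$ of mass at most one, with the vague topology. It is compact and metrizable, and $\mu\mapsto\int f\,\d\mu$ is continuous for $f\in C_0(\R^d)$. The measure $\mu$ seen from $x$ is $\tau_x\mu=\mu(\cdot+x)$; it is jointly continuous in $(\mu,x)$. Hence
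\[
\Theta_t(\omega,\mu)=(\theta_t\omega,\tau_{\omega(t)}\mu),\qquad t\in\R,
\]
defines a group of homeomorphisms of $\Omega_0\times\cM$.

\subsection{Re-rooting and passage to the limit}

\begin{lemma}\label{lem-root}
Let $\eps_n\to0$, and let $\Q_n\in\Msi$ converge weakly to $\Q$. There are a subsequence and a law $\Pi$ on $\Omega_0\times\cM$, with first marginal $\Q$, such that:
\begin{itemize}
\item[(i)] $\Pi$ is invariant under every $\Theta_t$;
\item[(ii)] $U_{\eps_n}(\Q_n,f)\to\E^\Pi\int f\,\d\mu$ along the subsequence, for every even $f\in C_0(\R^d)$;
\item[(iii)] for every Borel function $F\ge0$ on $\cM\times\R^d$,
\begin{equation}\label{mtp}
\E^\Pi\int F(\mu,x)\,\mu(\d x)=\E^\Pi\int F(\tau_x\mu,-x)\,\mu(\d x).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Take independently a path $\omega$ with law $\Q_n$ and two exponential times $\sigma,\sigma'$ of rate $\eps_n$. Put
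\[
\nu=\int_0^\infty\eps_n\e^{-\eps_nt}\,\delta_{\omega(t)}\,\d t,
\]
and let $\Pi_n$ be the law of $\Theta_\sigma(\omega,\nu)$. Its first marginal is $\Q_n$ and $\cM$ is compact, so a subsequence converges weakly to some $\Pi$ with first marginal $\Q$. The laws of $\sigma$ and $\sigma+t$ differ by at most $\eps_n|t|$ in total variation, hence so do $\Pi_n$ and $\Pi_n\Theta_t^{-1}$. This gives (i).

By construction,
\begin{equation}\label{two}
\E^{\Pi_n}\int F(\mu,x)\,\mu(\d x)=\E\big[F\big(\tau_{\omega(\sigma)}\nu,\ \omega(\sigma')-\omega(\sigma)\big)\big].
\end{equation}
For $F(\mu,x)=f(x)$ with $f$ even, the right side equals $U_{\eps_n}(\Q_n,f)$, because $|\sigma'-\sigma|$ is again exponential of rate $\eps_n$. This gives (ii).

Exchanging $\sigma$ and $\sigma'$ in \eqref{two} proves \eqref{mtp} for $\Pi_n$. If $F$ is continuous with compact support, then so is $(\mu,x)\mapsto F(\tau_x\mu,-x)$, and both inner integrals in \eqref{mtp} are bounded continuous functions of $\mu$. So \eqref{mtp} holds for $\Pi$ and such $F$. Each side is the integral of $F$ against a finite measure on $\cM\times\R^d$. These two measures therefore coincide, which is (iii).
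\end{proof}

\subsection{Centering at the median}

For $\mu\in\cM$ with mass $m=\mu(\R^d)>0$, let $c(\mu)\in\R^d$ be its coordinatewise median:
\[
c_j(\mu)=\inf\big\{r:\ \mu\{x:x_j\le r\}\ge m/2\big\}.
\]
This is a Borel function of $\mu$, and $c(\tau_x\mu)=c(\mu)-x$. On the invariant set $\{m>0\}$ define
\[
\kappa=\tau_{c(\mu)}\mu,\qquad \rho=\kappa/m,\qquad Y_t=\omega(t)-c(\mu).
\]
On this set,
\begin{equation}\label{cov}
\mu=\tau_{Y_0}\kappa,\qquad \kappa\circ\Theta_t=\kappa,\qquad Y_0\circ\Theta_t=Y_t .
\end{equation}
On $\{m=0\}$ we put $\kappa=0$ and read $m\cV(\rho)$ as $0$.

\begin{lemma}\label{lem-center}
The following hold under the law $\Pi$ of Lemma \ref{lem-root}.
\begin{itemize}
\item[(a)] Almost surely on $\{m>0\}$, the conditional law of $Y_t$ given $\kappa$ is $\rho$ for all $t$. Moreover $\E^\Pi\int V\,\d\mu=\E^\Pi[m\cV(\rho)]$.
\item[(b)] For $t>0$, the measure $\mu$ and the $\sigma$-field $\cF_t$ are conditionally independent given $\cF_0$.
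\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G\ge0$ be Borel. Apply \eqref{mtp} to $F(\mu,x)=m^{-1}G(\kappa,-c(\mu))$, with $F(0,x)=0$. Since $F(\tau_x\mu,-x)=m^{-1}G(\kappa,x-c(\mu))$, we get
\[
\E^\Pi\big[G(\kappa,Y_0);\,m>0\big]=\E^\Pi\Big[\int G(\kappa,y)\,\rho(\d y);\,m>0\Big].
\]
This is the claim for $t=0$. Invariance and \eqref{cov} give it for all rational $t$ simultaneously, and path continuity gives it for all $t$. For the last assertion, write $\int V\,\d\mu=m\int V(y-Y_0)\,\rho(\d y)$ and condition on $\kappa$.

(b) We adapt the standard proof that invariant events are determined by the past. Let $\xi=G(\kappa)\,\e^{{\rm i}k\cdot Y_0}\mathbf 1_{\{m>0\}}$, with $G$ bounded and Borel and $k\in\R^d$. By \eqref{cov}, $\xi\circ\Theta_t=\e^{{\rm i}k\cdot\omega(t)}\xi$. Since $\Theta_t$ preserves $\Pi$ and $\Theta_t^{-1}\cF_0=\cF_t$,
\[
\E^\Pi[\xi\,|\,\cF_0]\circ\Theta_t=\E^\Pi[\xi\circ\Theta_t\,|\,\cF_t]=\e^{{\rm i}k\cdot\omega(t)}\,\E^\Pi[\xi\,|\,\cF_t].
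\]
Thus $\E^\Pi[\xi|\cF_0]$ and $\E^\Pi[\xi|\cF_t]$ have the same $L^2$ norm. The first is an orthogonal projection of the second, so they are equal. By \eqref{cov} and uniqueness of Fourier transforms, these $\xi$ and the constants span a dense subspace of the square integrable functions of $\mu$. The equality therefore holds for all such functions, which is (b).
\end{proof}

\section{Entropy estimates and the variational argument}\label{sec-entropy}

\subsection{Conditional entropy of the increments}

Write $h(\alpha|\beta)$ for relative entropy, and $h_J(\alpha|\beta)$ for that of the restrictions to $\cF_J$. We use its textbook properties \cite[Section 1.4 and Appendix C]{DE97}: the chain rule, convexity, joint lower semicontinuity, compactness of the sublevel sets of $h(\cdot|\beta)$, and the \emph{entropy inequality}
\[
\int f\,\d\alpha\le h(\alpha|\beta)+\log\int\e^f\d\beta\qquad\text{for $f$ bounded from below.}
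\]
For any law $\Q$ on $\Omega_0$ and any $\sigma$-field $\cG$, put
\[
H_J(\Q;\cG)=\E^\Q\big[h_J\big(\Q(\cdot\,|\cG)\,\big|\,\P\big)\big],\qquad H(\Q)=\sup_{a\in\R}H_{[a,a+1]}(\Q;\cF_a).
\]
The first notation is also used for laws on $\Omega_0\times\cM$. The quantity $H_J(\Q;\cG)$ increases with $J$ and with $\cG$. By the chain rule,
\begin{equation}\label{chain}
H_{[0,N]}(\Q;\cF_0)=NH(\Q)\qquad\text{for }\Q\in\Msi,\ N\in\N,
\end{equation}
so on $\Msi$ the functional $H$ is the usual specific entropy.

Note that $H_{[a,b]}(\Q;\cF_a)$ is the relative entropy of $\Q|_{\cF_b}$ with respect to $\Q|_{\cF_a}\otimes\P|_{\cF_{[a,b]}}$. It is therefore lower semicontinuous in $\Q$, and so is $H$. The sublevel sets of $H$ are compact, because the chain rule gives $h_{[-N,N]}(\Q|\P)\le2NH(\Q)$.

\subsection{The Coulomb singularity}

For each $\eta>0$ we can write $V=V_\eta+W_\eta$, where $V_\eta\in C_0(\R^d)$ is even, $W_\eta\ge0$, and
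\[
\sup_x\E^\P\int_0^1W_\eta(x+\omega(t))\,\d t\le\eta .
\]
For bounded $V$ take $W_\eta=0$. For the Coulomb potential take $V_\eta=\min(V,M)$ with $M$ large, and use $W_\eta(x)\le M^{-1/2}|x|^{-3/2}$ and $\E^\P|x+\omega(t)|^{-3/2}\le Ct^{-3/4}$. Expanding the exponential and using the Markov property (Khasminskii's lemma), we get
\begin{equation}\label{Khas}
\sup_x\E^\P\exp\Big\{\frac1{2\eta}\int_0^1W_\eta(x+\omega(t))\,\d t\Big\}\le\sum_{k\ge0}2^{-k}=2 .
\end{equation}

In particular $A_J$ has all exponential moments. Indeed, let $\lambda>0$, let $n\ge|J|$ be an integer, and choose $\eta$ with $2\eta\lambda n\le1$. Jensen's inequality in the variable $s$ of \eqref{A}, the Markov property and \eqref{Khas} give $\E^\P[\e^{\lambda A_J}]\le2^n\exp\{\lambda n^2\|V_\eta\|_\infty\}$. Hence
\begin{equation}\label{finite}
H(\widehat\P_{\eps,T})\le h(\widehat\P_{\eps,T}|\P)<\infty .
\end{equation}

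\begin{lemma}\label{lem-cut}
For every law $\Q$ on $\Omega_0$, every $\eps\in(0,1]$ and all $s\le a$,
\begin{equation}\label{cut1}
\E^\Q\int_a^\infty\eps\e^{-\eps(t-s)}\,W_\eta(\omega(t)-\omega(s))\,\d t\le4\eta\,\e^{-\eps(a-s)}\,(H(\Q)+1).
\end{equation}
In particular, for $\Q\in\Msi$,
\begin{equation}\label{cut2}
U_\eps(\Q,V_\eta)\le U_\eps(\Q)\le U_\eps(\Q,V_\eta)+4\eta\,(H(\Q)+1).
\end{equation}
\end{lemma}

\begin{proof}
For $b\ge s$, the increment $\omega(b)-\omega(s)$ is $\cF_b$-measurable. The entropy inequality, applied conditionally on $\cF_b$, and \eqref{Khas} give
\[
\E^\Q\int_b^{b+1}W_\eta(\omega(t)-\omega(s))\,\d t\le2\eta\,(H(\Q)+\log2).
\]
Multiply by $\eps\e^{-\eps(b-s)}$, sum over $b=a,a+1,\dots$, and use $\eps/(1-\e^{-\eps})\le2$.
\end{proof}

\subsection{Entropy and the Dirichlet form}

We first check that the drift of the Pekar process is bounded. The Euler--Lagrange equation of \eqref{g0} reads $\Delta\psi=(\lambda-4V*\psi^2)\psi$ for some constant $\lambda$. The function $V*\psi^2$ is bounded, by Hardy's inequality in the Coulomb case. So $\Delta\psi/\psi$ is bounded. The interior gradient estimate and Harnack's inequality \cite[Theorems 3.9 and 8.20]{GT} then give
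\[
|\nabla\psi(x)|\le C\sup_{|y-x|\le1}\psi(y)\le C'\psi(x),
\]
with constants independent of $x$. Thus $\log\psi$ has bounded gradient and bounded Laplacian. In particular the Pekar process is well defined, and as a stationary nondegenerate diffusion it is mixing.

Let $\P_\rho$ denote Brownian motion with initial law $\rho$. The inequality in the next lemma goes back to \cite{DV75}.

\begin{lemma}\label{lem-Dirichlet}
Let $R$ be the law of a continuous process $(Y_t)_{0\le t\le L}$ all of whose one-time marginals equal $\rho$, and let $K=L^{-1}h(R|\P_\rho)$. Then $I(\rho)\le K$. If $\rho=\psi^2\d x$ is a maximizer in \eqref{g0}, equality holds if and only if $R=\Q_\psi$ on $[0,L]$.
\end{lemma}

\begin{proof}
We may assume $K<\infty$; this holds for $R=\Q_\psi$, since the drift is bounded. Let $f$ be smooth, with $\nabla f$ and $\Delta f$ bounded. By the formulas of Girsanov and It\^o, the diffusion $\P^f_\rho$ with drift $\nabla f$ and initial law $\rho$ satisfies
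\[
\log\frac{\d\P_\rho^f}{\d\P_\rho}=f(Y_L)-f(Y_0)-\frac12\int_0^L(\Delta f+|\nabla f|^2)(Y_t)\,\d t .
\]
The entropy inequality gives $\E^R|Y_L-Y_0|<\infty$. Hence $\E^R[f(Y_L)-f(Y_0)]=0$: this is clear when $f$ is truncated at $\pm M$, and dominated convergence lets $M\to\infty$. It follows that
\begin{equation}\label{Girs}
K=\frac1L\,h(R|\P^f_\rho)-\frac12\int(\Delta f+|\nabla f|^2)\,\d\rho .
\end{equation}
If $\rho=\psi^2\d x$ is a maximizer, take $f=\log\psi$. Then $\P_\rho^f=\Q_\psi$, and the last term is $-\frac12\int\psi\Delta\psi=I(\rho)$. This proves the second assertion.

For general $\rho$, let $p$ be a centered Gaussian density and $\delta>0$. Put $r=p*\rho$, $u=\frac12\log(r+\delta)$ and $f=p*u$. Then \eqref{Girs}, Jensen's inequality and integration by parts give
\[
K\ge-\frac12\int(\Delta u+|\nabla u|^2)\,r\,\d x\ge\frac18\int\frac{|\nabla r|^2}{r+\delta}\,\d x .
\]
Letting $\delta\to0$ yields $\frac12\|\nabla\sqrt r\|_2^2\le K$. Now let the variance of $p$ tend to zero. Along a subsequence, $\sqrt r$ converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$ to some $\phi\ge0$. Then $\rho=\phi^2\d x$ and $\frac12\|\nabla\phi\|_2^2\le K$.
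\end{proof}

\subsection{The key step: Limits of approximate maximizers}

\begin{theorem}\label{thm-key}
Let $V$ be as in Theorem \ref{thm1} or Theorem \ref{thm2}. Let $\eps_n\to0$, and let $\Q_n\in\Msi$ satisfy $H(\Q_n)<\infty$ and
\begin{equation}\label{approx}
\liminf_{n\to\infty}\,\big[U_{\eps_n}(\Q_n)-H(\Q_n)\big]\ge g_0 .
\end{equation}
Then $U_{\eps_n}(\Q_n)-H(\Q_n)\to g_0$, and $\Q_n\to\widehat\Q_\psi$ locally in total variation.
\end{theorem}

\begin{proof}
It suffices to show that each subsequence has a further subsequence along which the conclusions hold.

\smallskip\noindent
{\bf Step 1: The energy.} By \eqref{approx} and \eqref{cut2} with $\eta=1/8$, the sequences $H(\Q_n)$ and $U_{\eps_n}(\Q_n)$ are bounded. Pass to a subsequence along which
\[
\Q_n\weak\Q\in\Msi,\qquad U_{\eps_n}(\Q_n)\to U_*,\qquad H(\Q_n)\to H_*\ge H(\Q),
\]
and along which Lemma \ref{lem-root} applies. By \eqref{cut2} and Lemma \ref{lem-root}(ii), we have $U_*\le\E^\Pi\int V_\eta\,\d\mu+4\eta(H_*+1)$. Since $V_\eta\le V$ and $\eta$ is arbitrary, Lemma \ref{lem-center}(a) gives
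\begin{equation}\label{energy}
U_*\le\E^\Pi[m\cV(\rho)].
\end{equation}

\smallskip\noindent
{\bf Step 2: The entropy.} Fix $N\in\N$ and let $J=[0,N]$. On $\{m>0\}$, let $R_\kappa$ be the conditional law of $(Y_t)_{t\in J}$ given $\kappa$, and put $K=N^{-1}h(R_\kappa|\P_\rho)$. Put $K=0$ on $\{m=0\}$.

By Lemma \ref{lem-center}(a), $R_\kappa$ and $\P_\rho$ have the same initial law. So $h(R_\kappa|\P_\rho)$ is the mean relative entropy of the increments given $Y_0$. These are the increments of $\omega$, and conditioning on $(\kappa,Y_0)$ is the same as conditioning on $\mu$. Therefore
\begin{equation}\label{entropy}
\begin{aligned}
N\,\E^\Pi[K]&\le H_J(\Pi;\sigma(\mu))\le H_J(\Pi;\sigma(\mu)\vee\cF_0)\\
&=H_J(\Q;\cF_0)=NH(\Q),
\end{aligned}
\end{equation}
where the two equalities are Lemma \ref{lem-center}(b) and \eqref{chain}.

\smallskip\noindent
{\bf Step 3: Identification.} By Lemmas \ref{lem-center}(a) and \ref{lem-Dirichlet}, $I(\rho)\le K<\infty$ almost surely on $\{m>0\}$. On that set,
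\begin{equation}\label{point}
m\cV(\rho)-K\le m\,(\cV(\rho)-K)\le m\,(\cV(\rho)-I(\rho))\le m\,g_0 .
\end{equation}
Combining \eqref{approx}--\eqref{point}, we obtain
\begin{equation}\label{squeeze}
g_0\le U_*-H_*\le U_*-H(\Q)\le\E^\Pi[m\cV(\rho)-K]\le g_0\,\E^\Pi[m]\le g_0 .
\end{equation}
All these inequalities are thus equalities. In particular $U_*-H_*=g_0$ and $H_*=H(\Q)$. Since $g_0>0$, we have $m=1$ almost surely. Equality in \eqref{point} shows that almost surely $\rho$ is a translate of $\psi^2\d x$ and $K=I(\rho)$. By Lemma \ref{lem-Dirichlet}, $R_\kappa$ is the corresponding translate of the Pekar process. Hence $\Q=\widehat\Q_\psi$ on $\cF_J$. As $N$ is arbitrary and both laws lie in $\Msi$, we conclude that $\Q=\widehat\Q_\psi$.

\smallskip\noindent
{\bf Step 4: Total variation.} This step serves only to strengthen the weak convergence just proved. By the chain rule, $NH(\Q_n)$ is the sum of $h_J(\Q_n|\P)$ and the mutual information of $\cF_0$ and $\cF_J$ under $\Q_n$. Both terms are relative entropies and are lower semicontinuous in $\Q_n$. Their sum tends to $NH(\Q)<\infty$, so each term tends to its value at $\Q$. Put $\overline\Q_n=\frac12(\Q_n+\Q)$. Csisz\'ar's parallelogram identity \cite{C75} reads
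\[
h_J(\Q_n|\overline\Q_n)+h_J(\Q|\overline\Q_n)=h_J(\Q_n|\P)+h_J(\Q|\P)-2h_J(\overline\Q_n|\P).
\]
Since $\overline\Q_n\weak\Q$, the right side has upper limit at most $0$. By Pinsker's inequality, $\Q_n\to\Q$ in total variation on $\cF_J$. Stationarity extends this to every bounded interval.
\end{proof}

\begin{remark}\label{rem2}
Suppose that $g_0=0$, with the other hypotheses of Theorem \ref{thm2} unchanged. Then \eqref{squeeze} still consists of equalities. On $\{m>0\}$ we have $K\ge I(\rho)>0$, so equality in \eqref{point} again forces $m=1$ and gives the Pekar process. On $\{m=0\}$, equality in the first step of \eqref{entropy} forces the increments to be Brownian. Thus $\Q$ is a mixture of $\widehat\Q_\psi$ and $\P$. The verification of \eqref{approx} for $\widehat\P_{\eps_n}$ below does not use $g_0>0$, so this proves the claim in Remark \ref{rem1}.
\end{remark}

\section{The strong coupling limit: Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec-proof}

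\subsection{The free energy of the infinite volume measure}

It remains to verify \eqref{approx} for the measures $\widehat\P_\eps$. We do this by conditioning on the increments outside an interval.

\begin{prop}\label{prop-Gibbs}
For $\eps\in(0,1]$ we have $H(\widehat\P_\eps)<\infty$ and
\[
\lim_{L\to\infty}\frac1L\log Z_{[0,L]}=U_\eps(\widehat\P_\eps)-H(\widehat\P_\eps)\ge U_\eps(\widehat\Q_\psi)-I(\psi^2\d x).
\]
\end{prop}

\begin{proof}
Let $A^\eta_J$ be defined by \eqref{A} with $V_\eta$ in place of $V$. It is a bounded continuous function on $\Omega_0$. For $\Q\in\Msi$, as $L\to\infty$,
\begin{equation}\label{mean}
\frac1L\,\E^\Q[A_{[0,L]}]=\int_0^L\Big(1-\frac tL\Big)\eps\e^{-\eps t}\,\E^\Q[V(\omega(t))]\,\d t\longrightarrow U_\eps(\Q).
\end{equation}

\smallskip\noindent
{\bf Step 1: A finite volume bound.} Write $\E_T$ for expectation under $\widehat\P_{\eps,T}$, and put $S_T=H(\widehat\P_{\eps,T})$. For $J=[a,b]\subset[-T,T]$, let
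\[
D=A_{[-T,T]}-A_{[-T,a]}-A_{[b,T]},\qquad \cG=\cF_a\vee\cF_{[b,\infty)} .
\]
Thus $D$ collects the pairs $s<t$ with $s<b$ and $t>a$. Under $\widehat\P_{\eps,T}$, given $\cG$, the increments in $J$ have density $\e^D/\E^\P[\e^D|\cG]$ with respect to $\P$. Hence
\[
H_J(\widehat\P_{\eps,T};\cF_a)\le H_J(\widehat\P_{\eps,T};\cG)=\E_T[D]-\E_T\big[\log\E^\P[\e^D|\cG]\big].
\]
A pair counted in $D$ but not in $A_J$ straddles $a$ or $b$, and the kernel $\eps\e^{-\eps(t-s)}$ gives such pairs total weight at most $2/\eps$. Put $B_\eta=2\|V_\eta\|_\infty/\eps$. Then $D\ge A_J-B_\eta$, so the logarithm above is at least $\log Z_J-B_\eta$.

The part of $D$ coming from $V_\eta$ is at most $A_J^\eta+B_\eta$. For the part coming from $W_\eta$, use \eqref{cut1} with lower limit $\max(a,s)$ and integrate over $s<b$. Altogether,
\begin{equation}\label{local}
H_J(\widehat\P_{\eps,T};\cF_a)\le\E_T[A^\eta_J]-\log Z_J+2B_\eta+4\eta\,(|J|+\eps^{-1})(S_T+1).
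\end{equation}

\smallskip\noindent
{\bf Step 2: The upper bound.} First take $|J|\le1$ and $\eta=\eps/16$ in \eqref{local}. Then $\E_T[A^\eta_J]-\log Z_J\le2\|V_\eta\|_\infty$. The increments outside $[-T,T]$ are Brownian and independent of those inside, so they contribute no entropy. Taking the supremum over $J$ therefore gives
\[
S_T\le2\|V_\eta\|_\infty+2B_\eta+\tfrac12(S_T+1).
\]
By \eqref{finite}, it follows that $S_T\le C_\eps$ for a constant $C_\eps$ independent of $T$.

Now let $\eta$ be arbitrary and $J=[0,L]$, and let $T\to\infty$ in \eqref{local}. By (B), lower semicontinuity and \eqref{chain},
\[
\lfloor L\rfloor\,H(\widehat\P_\eps)\le\E^{\widehat\P_\eps}[A^\eta_{[0,L]}]-\log Z_{[0,L]}+2B_\eta+4\eta\,(L+\eps^{-1})(C_\eps+1).
\]
So $H(\widehat\P_\eps)$ is finite, and by \eqref{cut2} so is $U_\eps(\widehat\P_\eps)$. Use $A_J^\eta\le A_J$, divide by $L$, and let $L\to\infty$ and then $\eta\to0$. By \eqref{mean},
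\[
\limsup_{L\to\infty}\frac1L\log Z_{[0,L]}\le U_\eps(\widehat\P_\eps)-H(\widehat\P_\eps).
\]

\smallskip\noindent
{\bf Step 3: The lower bounds.} The entropy inequality gives
\[
\log Z_{[0,L]}\ge\E^\Q[A_{[0,L]}]-h_{[0,L]}(\Q|\P)
\]
whenever the entropy on the right is finite. For $\Q=\widehat\P_\eps$ it is at most $\lceil L\rceil H(\widehat\P_\eps)$, by \eqref{chain}. For $\Q=\widehat\Q_\psi$ it is at most $L\,I(\psi^2\d x)$, by Lemma \ref{lem-Dirichlet}, since passing to increments cannot increase relative entropy. Divide by $L$ and use \eqref{mean}. With Step 2, the first choice of $\Q$ gives the asserted limit, and the second gives the inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

The Pekar process is mixing, so under $\Q_\psi$ the pair $(Y_0,Y_t)$ converges in law, as $t\to\infty$, to two independent samples from $\psi^2\d x$. Since $V$ is lower semicontinuous and bounded from below,
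\[
\liminf_{t\to\infty}\E^{\widehat\Q_\psi}[V(\omega(t))]\ge\cV(\psi^2\d x).
\]
Averaging against $\eps\e^{-\eps t}\d t$ gives $\liminf_{\eps\to0}U_\eps(\widehat\Q_\psi)\ge\cV(\psi^2\d x)$. By Proposition \ref{prop-Gibbs},
\[
\liminf_{\eps\to0}\big[U_\eps(\widehat\P_\eps)-H(\widehat\P_\eps)\big]\ge\cV(\psi^2\d x)-I(\psi^2\d x)=g_0 .
\]
So Theorem \ref{thm-key} applies to $\Q_n=\widehat\P_{\eps_n}$ for every sequence $\eps_n\to0$. It shows that $\widehat\P_\eps\to\widehat\Q_\psi$ locally in total variation, and that $U_\eps(\widehat\P_\eps)-H(\widehat\P_\eps)\to g_0$. By Proposition \ref{prop-Gibbs} and the identity $Z_{[-T,T]}=Z_{[0,2T]}$, the last statement is the formula for the free energy.\qed

\end{document}
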